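\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title[Caustics and Singularities]{Caustics and Singularities of\\ Algebraic Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle a problem of Glutsyuk, who asked whether an algebraic billiard table with an algebraic caustic must be an ellipse. The answer is yes whenever the boundary lies on a nonsingular complex projective curve, and no in general. The obstruction is numerical: if a curve of degree $d$ and genus $g$ admits such a caustic, then it has at most $d$ foci and, when transversal to the line at infinity, at least $2g-2$ cusps. The same bounds hold if the curve carries a one-parameter family of periodic orbits. Consequently, a nonsingular plane curve of degree at least $3$ has only finitely many periodic orbits of each period. We also obtain this finiteness in all dimensions, for nonsingular hypersurfaces of degree at least $5$ which are transversal to the hyperplane at infinity.
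\end{abstract}

\maketitle

\section{Introduction}

A \emph{caustic} of an oval $\Gamma\subset\R^2$ is an oval $\gamma$ in the interior of $\Gamma$ such that, at each point of $\Gamma$, the two lines tangent to $\gamma$ are exchanged by reflection in $\Gamma$. Here an \emph{oval} is a real analytic embedded closed convex curve. The interior of an ellipse is filled, apart from the focal segment, with caustics, and Birkhoff's conjecture asserts that no other table has a foliation by caustics along its boundary. This has been proved near ellipses \cite{ADK,KS} and, under a stronger integrability hypothesis, for centrally symmetric tables \cite{BM2}. A general proof is announced in \cite{OAI}, and interior caustics near ellipses are treated in \cite{Huang}. All of these results use infinitely many caustics. Indeed one caustic is a weak condition, even when it is \emph{rational}, i.e., all trajectories tangent to it are periodic \cite{Innami,BZ,KZ}.

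One expects more rigidity from \emph{algebraic} ovals, i.e., those which lie on an algebraic curve. The \emph{complexification} of such an oval is the smallest complex projective curve containing it. Glutsyuk \cite[Sec.~1.3]{G2}, \cite{G3} asked whether an algebraic oval with a single algebraic caustic must be an ellipse. He showed that this is so when the complexified caustic is a \emph{complex caustic}, which means that its tangent lines are reflected to tangent lines at all of their complex intersections with the table \cite{G3}. A real caustic gives information at only two of these intersections. Nevertheless we have:

\begin{thm}\label{thm:main1}
Let $\Gamma\subset\R^2$ be an algebraic oval whose complexification is nonsingular. If $\Gamma$ has an algebraic caustic, then it is an ellipse.
\end{thm}

No assumption is made on the rotation number of the caustic, on its singularities, or on its distance from $\Gamma$. For comparison, see the work of Bolotin \cite{Bolotin}, Bialy and Mironov \cite{BM1}, and Glutsyuk \cite{G1}, which characterizes conics by the existence of a polynomial integral on the whole phase space. Our next result shows that the hypothesis on singularities cannot be dropped, so the answer to Glutsyuk's question in general is negative.

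\begin{thm}\label{thm:main2}
For each integer $m\geq1$ there is an algebraic oval, other than an ellipse, with at least $m$ algebraic caustics. Further, each fraction $\rho\in(0,1/2)$ with even denominator, in lowest terms, is the rotation number of a rational algebraic caustic of an algebraic oval other than an ellipse.
\end{thm}

These examples are elementary. The tables in the first assertion are due to Gutkin \cite{Gutkin}, and for $\rho=1/4$ those in the second belong to a family studied by Bialy and Mironov \cite{BM2}. All we add is the observation that the tables and their caustics may be taken algebraic, and the formula for the other values of $\rho$.

Theorem \ref{thm:main1} comes from two inequalities which hold for singular curves too, and which show how singular a counterexample has to be. Let $C$ be an irreducible complex projective plane curve of degree $d\geq2$ defined over $\R$. Let $g$ be its geometric genus and $k$ the number of its branches at infinity. Let $\kappa$ be the number of its \emph{cusps}, where a branch of multiplicity $\mu$ at a finite point counts $\mu-1$ times. A point $(a,b)\in\R^2$ is a \emph{focus of order} $m\geq2$ if the line $x+iy=a+ib$ meets a smooth branch of $C$, at a finite point, with multiplicity $m$. An ellipse has two foci, while a generic curve has $d(d-1)$.

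A \emph{$q$-periodic orbit} of a real hypersurface $M\subset\R^n$ is a sequence of nonsingular points $x_i\in M$, $i\in\Z/q\Z$, such that $x_i\neq x_{i+1}$, and the unit vectors
$$
u_i:=\frac{x_{i+1}-x_i}{\|x_{i+1}-x_i\|}
$$
have the property that $u_i-u_{i-1}$ is a nonzero normal vector to $M$ at $x_i$. We do not assume that $M$ is convex, and we allow the segments to cross $M$.

\begin{thm}\label{thm:main3}
Suppose that $C$ contains an oval with an algebraic caustic, or that the real part of $C$ has infinitely many $q$-periodic orbits for some $q$. Then
\begin{equation}\label{eq:cusps}
\kappa\geq 2g-2+k-d,
\end{equation}
and the orders $m_1,\dots,m_r$ of any $r$ distinct foci of $C$ satisfy
\begin{equation}\label{eq:foci}
m_1+\dots+m_r\leq 2d.
\end{equation}
In particular $C$ has at most $d$ foci, and if $C$ is transversal to the line at infinity, then it has at least $2g-2$ cusps.
\end{thm}

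Ellipses give equality in \eqref{eq:foci}. Finally we apply the method to count periodic orbits.

\begin{thm}\label{thm:main4}
Let $M\subset\R^n$ be the real affine part of a nonsingular complex projective hypersurface of degree $d$ defined over $\R$. Suppose that either
\begin{enumerate}
\item[(i)] $n=2$ and $d\geq3$, or
\item[(ii)] $d\geq5$ and the hypersurface is transversal to the hyperplane at infinity.
\end{enumerate}
Then for each $q\geq2$ the number of $q$-periodic orbits of $M$ is finite, and is at most $(2d)^{(2n+4)q}$.
\end{thm}

Thus an oval with nonsingular complexification is an ellipse as soon as its phase space contains one arc of periodic points. For instance $x^4+y^4=1$ has no rational caustic, algebraic or not. The closest earlier result known to us is due to Weinreich \cite{W1,W2}, who studied algebraic billiards as correspondences, and showed that their periodic points have measure zero for generic plane curves. Theorem \ref{thm:main4} gives finiteness for each period, under an explicit hypothesis. In (i) neither the degree bound nor the nonsingularity can be omitted, by Poncelet's porism and Theorem \ref{thm:main2}. In (ii) some condition at infinity is needed (Example \ref{ex:revolution}).

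The proofs rest on one comparison. Along an algebraic family of trajectories, the direction of a chord has degree at most the sum of the degrees of its endpoints. The reflection law recovers the normal of the table from two such directions, so the Gauss map cannot have large degree. This resembles the height inequalities for H\'enon maps \cite{Silverman}. For a caustic whose orbits do not close up, one must also know that consecutive chords have the same degree, and we deduce this from the classical exactness of the billiard map (Section \ref{sec:families}). The use of isotropic lines in billiards goes back to \cite{Bolotin,G0}.

\section{Preliminaries: Isotropic Coordinates and\\ Balanced Families of Chords}

\subsection{}
Let $C$ be as in the introduction, and let $X$ be its normalization. The coordinates $z:=x+iy$ and $w:=x-iy$ are meromorphic functions on $X$. Complex conjugation induces an involution $P\mapsto\ol P$ of $X$ with $w(\ol P)=\ol{z(P)}$. The lines $z=\text{const}$ pass through a point $I$ at infinity, and the lines $w=\text{const}$ pass through its conjugate $J$. For $P\in X$ set
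$$
p(P):=\max\{0,\,-\ord_Pz,\,-\ord_Pw\}.
$$
We call $P$ \emph{finite} if $p(P)=0$. There are $k$ points which are not finite, and $\sum_Pp(P)=d$. The \emph{Gauss map} of $C$ is the nonconstant meromorphic function
$$
G:=\frac{dz}{dw}.
$$

\begin{lem}\label{lem:gauss}
$\deg G=2g-2+d+k-\kappa$.
\end{lem}
\begin{proof}
Let $o(P):=\min\{\ord_Pdz,\ord_Pdw\}$. Counting the zeros of $G$ gives
$$
\deg G=\sum_P\big(\ord_Pdz-o(P)\big)=2g-2-\sum_Po(P).
$$
At a finite branch of multiplicity $\mu$ we have $o=\mu-1$. At the other points $o=-p-1$.
\end{proof}

Identify $\R^2$ with $\C$ by means of $z$. On a real arc of $C$ with unit tangent $\tau$ we have $G=\tau^2$. Reflection in the tangent line sends a unit vector $u$ to $u'=\tau^2\ol u$. So the reflection law reads
\begin{equation}\label{eq:law}
u\,u'=G.
\end{equation}

\subsection{}
In what follows a \emph{surface} is a compact Riemann surface with finitely many components. The degree of a holomorphic map from a surface to a connected surface is the sum of its degrees on the components, where constants have degree $0$.

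A \emph{family of chords} of $C$ is a surface $E$ with holomorphic maps $\xi,\eta\colon E\to X$, subject to two conditions. First, if $\xi$ or $\eta$ is constant on a component of $E$, then its value is a finite point where $G\neq0,\infty$. Second, the functions
$$
A:=z\circ\eta-z\circ\xi,\qquad B:=w\circ\eta-w\circ\xi
$$
do not vanish identically on any component. The \emph{slope} of the family is $s:=A/B$. For a real chord with direction $u$ we have $s=u^2$.

We say that the family is \emph{balanced} if $\xi$ is nonconstant on some component, and there are a surface $Y$, an integer $N\geq1$, and branched coverings $\pi_0,\pi_1\colon Y\to E$, each of degree $N$ over every component of $E$, such that
\begin{equation}\label{eq:balanced}
v:=\eta\circ\pi_0=\xi\circ\pi_1,\qquad (s\circ\pi_0)(s\circ\pi_1)=(G\circ v)^2.
\end{equation}
One should think of a point of $Y$ as a reflection at $v$, with incoming chord $\pi_0$ and outgoing chord $\pi_1$. By the first equation in \eqref{eq:balanced},
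$$
e:=\deg\xi=\deg\eta>0,\qquad \deg v=Ne.
$$

For $Q\in E$ let $p_\xi(Q):=\max\{0,-\ord_Q(z\circ\xi),-\ord_Q(w\circ\xi)\}$, and define $p_\eta(Q)$ in the same way. Each of these functions has sum $de$ over $E$. Now set
$$
\alpha(Q):=\ord_Qs,\qquad b(Q):=\min\{\ord_QA,\ord_QB\}+p_\xi(Q)+p_\eta(Q).
$$
As usual, $\alpha^\pm:=\max\{\pm\alpha,0\}$.

\begin{lem}\label{lem:slope}
For a balanced family we have $b\geq\min\{p_\xi,p_\eta\}\geq0$, and
$$
\sum_Q\alpha^+(Q)=\sum_Q\alpha^-(Q)=\deg s=2de-\sum_Qb(Q).
$$
\end{lem}
\begin{proof}
The orders of $A$ and $B$ are at least $-\max\{p_\xi,p_\eta\}$, which gives the first claim. Next,
$$
\alpha^+=\ord A-\min\{\ord A,\ord B\}=\ord A+p_\xi+p_\eta-b.
$$
Sum this over $E$, and recall that $\sum_Q\ord_QA=0$.
\end{proof}

\section{Balanced Families from Periodic Orbits and Caustics}\label{sec:families}

We will use the following facts about semialgebraic sets \cite[Ch.~2 and 8]{BCR}. An infinite semialgebraic set contains a nonconstant arc whose coordinates are \emph{Nash}, i.e., analytic and semialgebraic. A semialgebraic function on an arc is Nash outside a finite set. Finitely many Nash functions on a connected arc or oval, not all constant, generate a field of transcendence degree one over $\C$. This is the field of meromorphic functions of a connected surface, and every polynomial identity among the given functions holds on that surface.

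\subsection{}
For periodic orbits, balance is automatic:

\begin{prop}\label{prop:periodic}
If the real part of $C$ has infinitely many $q$-periodic orbits, then $C$ has a balanced family of chords.
\end{prop}
\begin{proof}
The $q$-periodic orbits form a semialgebraic subset of $\R^{2q}$, so there is a nonconstant Nash arc $(x_i(t))_{i\in\Z/q\Z}$ of such orbits. Let $Z$ be the surface determined by its coordinates. Each $x_i$ defines a holomorphic map $v_i\colon Z\to X$. If $v_i$ is constant, then its value is a real nonsingular point, where $|G|=1$.

Let $E=Y$ be the disjoint union of copies $Z_i$ of $Z$, $i\in\Z/q\Z$. On $Z_i$ set $\xi:=v_i$ and $\eta:=v_{i+1}$. Let $\pi_0$ be the identity, and let $\pi_1$ be the shift $Z_i\to Z_{i+1}$. Then \eqref{eq:balanced} holds with $N=1$, by \eqref{eq:law}.
\end{proof}

\subsection{}
In the case of a caustic, $\pi_0$ and $\pi_1$ form a correspondence which extends a homeomorphism of the circle. This alone does not force their degrees to agree, since a rational map of degree three can restrict to a homeomorphism of the unit circle. We need the next observation. A meromorphic $1$-form is \emph{exact} if it is the differential of a meromorphic function.

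\begin{lem}\label{lem:degrees}
Let $\pi_0,\pi_1\colon Y\to E$ be nonconstant holomorphic maps between connected surfaces, and let $\lambda$ be a meromorphic $1$-form on $E$. If $\lambda$ is not exact, while $\pi_1^*\lambda-\pi_0^*\lambda$ is exact, then $\deg\pi_0=\deg\pi_1$.
\end{lem}
\begin{proof}
The forms $\pi_0^*\lambda$ and $\pi_1^*\lambda$ have the same residues, and
$$
\sum_{R\in Y}|\res_R\pi_j^*\lambda|=\deg\pi_j\sum_{Q\in E}|\res_Q\lambda|.
$$
This settles the case where $\lambda$ has a nonzero residue. Otherwise the periods of $\lambda$ define a class in $H^1(E,\C)$, which is nonzero because $\lambda$ is not exact. Let $\omega$ be its harmonic representative. The forms $\pi_j^*\omega$ are harmonic and cohomologous, so they are equal. Since the $L^2$ norm of a $1$-form is conformally invariant, $\|\pi_j^*\omega\|^2=\deg\pi_j\,\|\omega\|^2$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:caustic}
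If $C$ contains an oval $\Gamma$ with an algebraic caustic $\gamma$, then $C$ has a balanced family of chords.
\end{prop}
\begin{proof}
Place the origin inside $\gamma$, and orient $\gamma$ counterclockwise. For $\theta\in\gamma$ let $u(\theta)$ be the unit tangent vector. The tangent line at $\theta$ meets $\Gamma$ transversally, first at a point $x_-(\theta)$ and then at a point $x_+(\theta)$. So $u$ and $x_\pm$ are Nash on $\gamma$. Let $K$ be the field generated by $u$ and the coordinates of $x_\pm$, and let $E$ be its surface. Then $x_-$ and $x_+$ define nonconstant maps $\xi,\eta\colon E\to X$, which form a family of chords with $s=u^2$. Further, evaluation of functions defines an analytic loop $j\colon\gamma\to E$.

Since $\gamma$ is a caustic, there is a semialgebraic homeomorphism $T\colon\gamma\to\gamma$ such that $x_-\circ T=x_+$, and $u\circ T$ is the reflection of $u$ at $x_+$. Choose an arc on which $T$ is analytic. Let $K'$ be the field generated by the restrictions of $f$ and $f\circ T$ to this arc, for $f\in K$, and let $Y$ be its surface. The embeddings $f\mapsto f$ and $f\mapsto f\circ T$ of $K$ in $K'$ define nonconstant maps $\pi_0,\pi_1\colon Y\to E$. They satisfy \eqref{eq:balanced} by \eqref{eq:law}. It remains to show that they have the same degree.

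Write $u=e^{i\varphi}$, and let
$$
\lambda:=\langle x_-,iu\rangle\,d\varphi=\langle x_+,iu\rangle\,d\varphi .
$$
This is a meromorphic form on $E$, because
$$
d\varphi=\frac{du}{iu},\qquad \langle x,u\rangle=\frac{z/u+wu}{2},\qquad \langle x,iu\rangle=\frac{z/u-wu}{2i}
$$
for a point $x$ with coordinates $(z,w)$. These formulas also show that $\lambda$ has no pole on $j(\gamma)$. Along $\gamma$ we have $\langle x_-,iu\rangle<0$, while $\varphi$ increases monotonically by $2\pi$. So $\int_j\lambda\neq0$, and $\lambda$ is not exact.

Now set $x:=x_+=x_-\circ T$, $u_0:=u$, and $u_1:=u\circ T$. For $l=0,1$,
$$
d\langle x,u_l\rangle=\langle dx,u_l\rangle+\pi_l^*\lambda .
$$
Since $u_1-u_0$ is normal to $\Gamma$ at $x$, it follows that
$$
\pi_1^*\lambda-\pi_0^*\lambda=d\langle x,u_1-u_0\rangle .
$$
The function $\langle x,u_1-u_0\rangle$ belongs to $K'$. So Lemma \ref{lem:degrees} applies, and the proof is complete.
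\end{proof}

\section{Counting Isotropic Chords:\\ Proof of Theorem \ref{thm:main3}}

Throughout this section we fix a balanced family of chords of $C$. By Propositions \ref{prop:periodic} and \ref{prop:caustic}, it suffices to derive \eqref{eq:cusps} and \eqref{eq:foci} from its existence.

\subsection{}
By Lemma \ref{lem:gauss}, the first inequality is equivalent to the following:

\begin{prop}\label{prop:class}
$\deg G\leq 2d$.
\end{prop}
\begin{proof}
By \eqref{eq:balanced} and Lemma \ref{lem:slope},
$$
2Ne\deg G=\deg(G\circ v)^2\leq\deg(s\circ\pi_0)+\deg(s\circ\pi_1)=2N\deg s\leq4Nde.\qedhere
$$
\end{proof}

\subsection{}
For the second inequality we refine this count. If a chord is tangent to $C$ at both of its endpoints, and lies on one of a chosen set of isotropic lines, then either its endpoints coincide or the line is a bitangent. Coincidences lower the degree of $s$, and bitangents play no role if we choose only one point of tangency on each line.

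\begin{prop}\label{prop:foci}
Let $P_1,\dots,P_r\in X$ be finite points at which $w$ is a local coordinate and $z-z(P_j)$ vanishes to order $m_j\geq2$. Suppose that the values $z(P_j)$ are distinct. Then
$$
m_1+\dots+m_r\leq2d.
$$
The inequality is strict if there is a point $Q\in E$ such that neither $\xi(Q)$ nor $\eta(Q)$ is finite.
\end{prop}
\begin{proof}
The function $G$ has a zero of order $m_j-1$ at $P_j$, and a pole of the same order at $\ol{P_j}$. In particular these $2r$ points are distinct, and none of them is a constant value of $\xi$ or $\eta$. Set
$$
\sigma_j:=\frac{m_j}{2(m_j-1)},\qquad\text{so that}\qquad \sigma_j\leq1,\quad 2\sigma_j-1=\frac1{m_j-1}.
$$
For $\zeta\in\{\xi,\eta\}$ and $Q\in E$, let $t_\zeta(Q)$ be the local degree of $\zeta$ at $Q$, and define
$$
c_\zeta(Q):=
\begin{cases}
\sigma_j\min\{\alpha^+(Q),\,2(m_j-1)t_\zeta(Q)\}&\text{if }\zeta(Q)=P_j,\\
\sigma_j\min\{\alpha^-(Q),\,2(m_j-1)t_\zeta(Q)\}&\text{if }\zeta(Q)=\ol{P_j},\\
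0&\text{otherwise}.
\end{cases}
$$
We estimate the sum of $c_\xi+c_\eta$ over $E$ from both sides.

\emph{Lower bound.} Let $R\in Y$ be a point with $v(R)=P_j$. Let $\tau$, $r_0$, $r_1$ be the local degrees of $v$, $\pi_0$, $\pi_1$ at $R$. Then
$$
\tau=r_0\,t_\eta(\pi_0R)=r_1\,t_\xi(\pi_1R).
$$
By \eqref{eq:balanced}, the integers $a_l:=r_l\,\alpha(\pi_lR)$ satisfy $a_0+a_1=L$, where $L:=2(m_j-1)\tau$. Hence
$$
r_0\,c_\eta(\pi_0R)+r_1\,c_\xi(\pi_1R)=\sigma_j\big(\min\{a_0^+,L\}+\min\{a_1^+,L\}\big)\geq\sigma_jL=m_j\tau .
$$
The same estimate holds when $v(R)=\ol{P_j}$. Now sum over $Y$. Since $\pi_0$ and $\pi_1$ have degree $N$, while $\deg v=Ne$, we obtain
\begin{equation}\label{eq:lower}
\sum_{Q\in E}\big(c_\xi(Q)+c_\eta(Q)\big)\geq2e\sum_jm_j .
\end{equation}

\emph{Upper bound.} We claim that at each point $Q\in E$,
\begin{equation}\label{eq:upper}
c_\xi+c_\eta\leq|\alpha|+2b.
\end{equation}
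If one of $c_\xi$, $c_\eta$ vanishes, this holds because $\sigma_j\leq1$ and $b\geq0$. So suppose that both are positive. Then $\alpha\neq0$, and by the symmetry between $z$ and $w$ we may assume that $\alpha>0$. Thus $\xi(Q)$ and $\eta(Q)$ are among the $P_j$. As these points are finite, $\ord_QA>\ord_QB\geq0$. So $z$ takes the same value at $\xi(Q)$ and $\eta(Q)$, which forces $\xi(Q)=\eta(Q)=P_j$ for some $j$. Since $w$ is a local coordinate at $P_j$,
$$
b=\ord_QB\geq t:=\min\{t_\xi,t_\eta\}.
$$
Put $\beta:=\min\{\alpha,\,2(m_j-1)t\}$. One of $c_\xi$, $c_\eta$ equals $\sigma_j\beta$, and the other is at most $\sigma_j\alpha$. Since $\beta\leq\alpha$ and $\sigma_j\leq1$,
$$
c_\xi+c_\eta\leq\sigma_j(\alpha+\beta)\leq\alpha+(2\sigma_j-1)\beta\leq\alpha+2t .
$$
This proves \eqref{eq:upper}.

By Lemma \ref{lem:slope}, the right hand side of \eqref{eq:upper} has sum $4de$ over $E$. Together with \eqref{eq:lower}, this yields $\sum_jm_j\leq2d$. Finally, if neither $\xi(Q)$ nor $\eta(Q)$ is finite, then $c_\xi(Q)=c_\eta(Q)=0$, while $b(Q)>0$ by Lemma \ref{lem:slope}. So \eqref{eq:upper} is strict at $Q$.
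\end{proof}

Distinct foci of $C$ give rise to points $P_j$ as above, with distinct values of $z$. Hence \eqref{eq:foci} holds. The last assertions of Theorem \ref{thm:main3} follow, since $m_j\geq2$, and $k=d$ when $C$ is transversal to the line at infinity. \qed

\section{Nonsingular Curves: Proof of Theorem \ref{thm:main1}}

A conic which contains an oval is an ellipse. So, by Proposition \ref{prop:caustic}, Theorem \ref{thm:main1} follows from the next result.

\begin{prop}\label{prop:nonsingular}
If $C$ is nonsingular and has a balanced family of chords, then $d=2$.
\end{prop}
\begin{proof}
Here $\kappa=0$ and $2g-2=d(d-3)$. So Lemma \ref{lem:gauss} and Proposition \ref{prop:class} give
$$
d(d-2)+k\leq2d .
$$
Since $k\geq1$, it follows that $d\leq3$.

Suppose that $d=3$, so that $g=1$. Let $P_1,\dots,P_r$ be all the finite zeros of $dz$, and let $m_j$ be the order of $z-z(P_j)$ at $P_j$. As $C$ is nonsingular, $w$ is a local coordinate at these points. By B\'ezout's theorem $m_j\leq3$, and no line is tangent to $C$ at two points. Thus Proposition \ref{prop:foci} applies and yields
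\begin{equation}\label{eq:six}
m_1+\dots+m_r\leq6 .
\end{equation}
We derive a contradiction in each of two cases.

\emph{Case 1: $I\notin C$.} Then $z$ has degree $3$, and has a pole at each of the $k$ points at infinity. So $dz$ has $3+k$ zeros, counted with multiplicity, and all of them are finite. Hence
$$
\sum_jm_j=3+k+r,\qquad 2r\geq3+k .
$$
By \eqref{eq:six}, $k=1$, $r=2$, and $m_1=m_2=3$. Since $k=1$, the line at infinity is an inflectional tangent. So in suitable real affine coordinates $(U,V)$ the curve is given by $V^2=F(U)$, where $F$ is a monic cubic. The tangent lines at $P_1$ and $P_2$ are distinct and parallel, and their direction is not real. So they have the form $V=\mu U+\nu_j$, with $\mu\notin\R$ and $\nu_1\neq\nu_2$. Both are inflectional, which means that
$$
F(U)-(\mu U+\nu_j)^2=(U-a_j)^3
$$
for some $a_j\in\C$. Comparing the coefficients of $U^2$ gives $a_1=a_2$. Then $(\mu U+\nu_1)^2=(\mu U+\nu_2)^2$ identically, which is impossible since $\mu\neq0$.

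\emph{Case 2: $I\in C$.} The line at infinity meets $C$ at $I$ and at $J$ with the same multiplicity, so it meets $C$ transversally at three points. At $I$ the function $w$ has a simple pole and $z$ is regular, while at the other two points $z$ has simple poles. So $z$ has degree $2$, and $dz$ has four simple zeros, each of which is either finite or equal to $I$. By \eqref{eq:six}, exactly three of them are finite, and equality holds in \eqref{eq:six}. Consequently $z-z(I)$ has a double zero at $I$ and no other zero, and $\ord_IG=3$.

Choose $R\in Y$ with $v(R)=I$, on a component where $v$ is nonconstant, and let $\tau$ be the local degree of $v$ at $R$. By \eqref{eq:balanced}, there is an index $l$ with $\ord_R(s\circ\pi_l)\geq3\tau$. One endpoint of the chord $Q:=\pi_l(R)$ is $I$. If the other endpoint were finite, then $z$ would take different finite values at the two endpoints. We would then have
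$$
\ord_R(A\circ\pi_l)=0,\qquad \ord_R(B\circ\pi_l)=-\tau,
$$
so that $\ord_R(s\circ\pi_l)=\tau$, which is false. Thus neither endpoint of $Q$ is finite. By Proposition \ref{prop:foci}, the inequality \eqref{eq:six} is then strict, and we have a contradiction.
\end{proof}

\section{Finiteness of Periodic Orbits:\\ Proof of Theorem \ref{thm:main4}}

Let $f$ be a real polynomial of degree $d$ whose homogenization defines the given nonsingular hypersurface.

\subsection{}
In case (i), finiteness follows from Propositions \ref{prop:periodic} and \ref{prop:nonsingular}. So consider case (ii), and let $f_d$ be the top homogeneous part of $f$. By hypothesis, $\nabla f$ does not vanish on the complex zero set of $f$, and $\nabla f_d$ does not vanish on $\C^n\smallsetminus\{0\}$. We write $V\cdot W$ for the complex bilinear extension of the inner product.

Suppose that there are infinitely many $q$-periodic orbits. Then there is a nonconstant Nash arc $(x_i(t))$ of them. Set
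$$
\Delta_i:=x_{i+1}-x_i,\qquad \ell_i:=\|\Delta_i\|,
$$
and let $Z$ be the surface determined by the $\ell_i$ and the coordinates of the $x_i$. On $Z$ we have $f(x_i)=0$ and $\ell_i^2=\Delta_i\cdot\Delta_i$. Further, the reflection law gives
\begin{equation}\label{eq:normal}
\nu_i:=\ell_{i-1}\Delta_i-\ell_i\Delta_{i-1}=\phi_i\,\nabla f(x_i),
\end{equation}
where $\phi_i$ is a meromorphic function on $Z$ which is not identically zero.

By the order of a vector of functions we mean the least order of its components. For $P\in Z$ let $p_i(P):=\max\{0,-\ord_Px_i\}$, and put $h_i:=\sum_Pp_i(P)$. The hypotheses on $f$ imply that
$$
\ord_P\nabla f(x_i)=-(d-1)\,p_i(P)
$$
at every point $P$. Since the divisor of $\phi_i$ has degree zero, \eqref{eq:normal} yields
\begin{equation}\label{eq:height}
-\sum_P\ord_P\nu_i=(d-1)\,h_i .
\end{equation}
On the other hand, $\ord\ell_i\geq\ord\Delta_i\geq-\max\{p_i,p_{i+1}\}$. So at each point of $Z$,
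\begin{equation}\label{eq:local}
-\ord\nu_i\leq\max\{p_{i-1},p_i\}+\max\{p_i,p_{i+1}\}\leq p_{i-1}+2p_i+p_{i+1}.
\end{equation}

\begin{lem}\label{lem:strict}
At a point where $p_i>0$, one of the inequalities in \eqref{eq:local} is strict.
\end{lem}
\begin{proof}
If $p_{i-1}$ or $p_{i+1}$ is positive, then the second inequality is strict. So assume that both vanish, and write $p:=p_i$. In a local coordinate $t$,
$$
x_i=t^{-p}\big(V+O(t)\big),\qquad \ell_{i-1}=t^{-p}\big(a+O(t)\big),\qquad \ell_i=t^{-p}\big(a'+O(t)\big),
$$
where $V\neq0$, $f_d(V)=0$, and $a^2=(a')^2=V\cdot V$. Then
$$
\nu_i=-t^{-2p}\big((a+a')V+O(t)\big).
$$
If $a+a'\neq0$, then \eqref{eq:normal} shows that $V$ is a multiple of $\nabla f_d(V)$. But $V\cdot\nabla f_d(V)=d\,f_d(V)=0$ by Euler's identity. So $V\cdot V=0$, and $a=a'=0$, which is a contradiction. Hence $a+a'=0$, and the first inequality is strict.
\end{proof}

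Some $x_i$ is nonconstant, and so has a pole. Summing \eqref{eq:local} over $P$ and $i$, and using \eqref{eq:height} and Lemma \ref{lem:strict}, we find that
$$
(d-1)\sum_ih_i<4\sum_ih_i .
$$
Thus $d\leq4$, contrary to our assumption.

\subsection{}
It remains to bound the number of orbits, in either case. Consider the real algebraic set in $\R^{(2n+4)q}$, with coordinates $x_i,u_i\in\R^n$ and $a_i,b_i,t_i,c_i\in\R$, given by
\begin{gather*}
f(x_i)=0,\qquad \|u_i\|^2=1,\qquad x_{i+1}-x_i=a_i^2u_i,\qquad a_ib_i=1,\\
u_i-u_{i-1}=t_i\nabla f(x_i),\qquad t_ic_i=1 .
\end{gather*}
It projects onto the set of $q$-periodic orbits. As that set is finite, each connected component projects to a single orbit. The equations have degree at most $d$. By Milnor's theorem \cite{Milnor}, a subset of $\R^m$ defined by such equations has at most $d(2d-1)^{m-1}$ components. This gives the stated bound. \qed

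\section{Examples: Proof of Theorem \ref{thm:main2}}

Let $\mathbf{e}(\psi):=(\cos\psi,\sin\psi)$. An analytic $2\pi$-periodic function $h$ with $h+h''>0$ is the support function of the oval
$$
x(\psi):=h(\psi)\,\mathbf{e}(\psi)+h'(\psi)\,\mathbf{e}'(\psi).
$$
This oval is algebraic when $h$ is a semialgebraic function of $\mathbf{e}(\psi)$. If $h$ is nonconstant and has period $2\pi/n$ with $n\geq3$, then the oval is not an ellipse.

\begin{lem}\label{lem:support}
Let $\Gamma$ and $\gamma$ be ovals with support functions $h$ and $\tilde h$, where $h+h''>0$ and $\tilde h<h$. Suppose that for each $\psi$ there is an angle $\delta=\delta(\psi)\in(0,\pi/2)$ such that
\begin{equation}\label{eq:support}
\tilde h(\psi\pm\delta)=h(\psi)\cos\delta\pm h'(\psi)\sin\delta .
\end{equation}
Then $\gamma$ is a caustic of $\Gamma$.
\end{lem}
\begin{proof}
The right hand side of \eqref{eq:support} equals $\langle x(\psi),\mathbf{e}(\psi\pm\delta)\rangle$. So the tangent lines of $\gamma$ with outward normals $\mathbf{e}(\psi\pm\delta)$ both pass through $x(\psi)$. They are distinct, and are symmetric with respect to the tangent line of $\Gamma$ at that point.
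\end{proof}

The next two examples prove Theorem \ref{thm:main2}. In both, $\epsilon>0$ is sufficiently small.

\begin{example}[Gutkin's tables \cite{Gutkin}]
Let $n:=2m+2$ and
$$
h(\psi):=1+\epsilon\cos n\psi .
$$
For $j=1,\dots,m$, the interval $|n\delta-j\pi|<\pi/2$ lies in $(0,\pi/2)$. On this interval $\tan n\delta-n\tan\delta$ runs from $-\infty$ to $+\infty$, so it has a zero $\delta_j$. Set
$$
\tilde h_j(\varphi):=\cos\delta_j+\epsilon\,\frac{\cos\delta_j}{\cos n\delta_j}\,\cos n\varphi .
$$
The addition formula, together with $\tan n\delta_j=n\tan\delta_j$, gives \eqref{eq:support} with $\delta\equiv\delta_j$. For small $\epsilon$ the functions $h$ and $\tilde h_j$ are support functions of algebraic ovals, and $\tilde h_j<h$. The $m$ caustics so obtained are distinct, because the mean values $\cos\delta_j$ are distinct.
\end{example}

\begin{example}
Write $\rho=j/(2l)$ with $j$ odd, and set $a:=2\pi\rho\in(0,\pi)$ and $n:=3l$. Define
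$$
\theta(\psi):=\arcsin(\epsilon\cos n\psi),\qquad h:=\cos\Big(\frac a2-\theta\Big),\qquad \delta:=\frac a2+\theta .
$$
Since $na$ is an odd multiple of $\pi$, we have $\theta(\psi-a)=-\theta(\psi)$. Therefore
\begin{equation}\label{eq:shift}
(\psi-a)+\delta(\psi-a)=\psi-\delta(\psi).
\end{equation}
For small $\epsilon$, the map $\psi\mapsto\psi+\delta(\psi)$ is an analytic diffeomorphism of the circle. So we may define $\tilde h$ by \eqref{eq:support} with the upper sign. By \eqref{eq:shift}, $\tilde h(\psi-\delta(\psi))$ is the value of $h\cos\delta+h'\sin\delta$ at $\psi-a$, which is
$$
\cos\Big(\frac a2+\theta\Big)\cos\Big(\frac a2-\theta\Big)-\theta'\sin\Big(\frac a2+\theta\Big)\sin\Big(\frac a2-\theta\Big),
$$
with $\theta$ and $\theta'$ evaluated at $\psi$. This equals $h\cos\delta-h'\sin\delta$ at $\psi$, so \eqref{eq:support} holds with the lower sign as well.

As $\epsilon\to0$, the functions $h$ and $\tilde h$ converge smoothly to the constants $\cos(a/2)$ and $\cos^2(a/2)$. So Lemma \ref{lem:support} applies. Both functions are semialgebraic in the normal vector, and $h$ is nonconstant with period $2\pi/n$. Finally, \eqref{eq:shift} says that the chords tangent to the caustic join $x(\psi-a)$ to $x(\psi)$. Hence the caustic is rational, with rotation number $\rho$. When $\rho=1/4$ we have $h^2(\psi)+h^2(\psi+\pi/2)=1$, which is the condition found in \cite{BM2}.
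\end{example}

\begin{example}\label{ex:revolution}
The convex surface $(x^2+y^2)^3+z^6=1$ in $\R^3$ has no complex singular point in $\C^3$, and its degree exceeds $5$. Yet every regular polygon inscribed in its equator is a periodic orbit. Here the top homogeneous part of the defining polynomial is singular at $(1,\pm i,0)$. By contrast, Theorem \ref{thm:main4} applies to $x_1^d+\dots+x_n^d=1$ for all $n\geq2$ and $d\geq5$.
\end{example}

\begin{note}
We do not know whether part (ii) of Theorem \ref{thm:main4} holds for $d=3,4$ when $n\geq3$, nor whether the second assertion of Theorem \ref{thm:main2} holds for odd denominators. Also, our caustics are analytic by definition. A caustic glued from arcs of different algebraic curves is covered by our results if it carries infinitely many orbits of one period, but we make no claim about it otherwise.
\end{note}

\end{document}
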